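# Frucht's theorem for compact quantum groups and finite quantum groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compact quantum group is the quantum automorphism group of a finite quantum graph if and only if its Hopf algebra is finitely presented. The graph can be chosen connected, regular, undirected and loopless, on a full matrix algebra. We also prove that the representation category of every finite quantum groupoid is the category of all quantum automorphisms of a graph over a finite-dimensional commutative base. Both results follow from one theorem: every finitely generated unitary tensor category is generated by a single regular graph.

## 1. Introduction

### Known results

Frucht [Fr] proved that every finite group is the automorphism group of a finite graph. The following quantum versions are known.

- Brannan and Hernández Palomares [BH, Theorem B] realized $\operatorname{Rep}(\mathbb H)$, for a *quasitriangular* finite quantum groupoid $\mathbb H$, as the category of those quantum automorphisms of an equivariant graph that come from a braiding. They conjectured that every finite quantum group is the quantum automorphism group of a finite quantum graph.
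- Brannan, Gromada, Matsuda, Skalski and Wasilewski [BGMSW, Theorem A] proved that conjecture, with undirected graphs. They left open whether every compact matrix quantum group occurs.
- Classical graphs do not realize all finite quantum groups [BM]. They do realize all finite groups and the duals of all solution groups [RS, DRS]; see [DS] for recent applications.
- Generic quantum graphs on matrix algebras have trivial quantum automorphism group [CSW].

### New results

We call a graph *simple* if it is undirected and loopless. Definitions are given in Sections 2, 3, 5 and 6.

**Theorem 1.** For a compact quantum group $G$, the following are equivalent.

(a) $G$ is the quantum automorphism group of a finite quantum graph, possibly directed, with loops, or non-tracial.

(b) The Hopf $*$-algebra $\mathcal O(G)$ is finitely presented as an algebra.

(c) $G$ is the quantum automorphism group of a connected regular simple quantum graph on a full matrix algebra $(M_n,\psi)$.

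When these hold, $\psi$ can be chosen tracial if and only if $G$ is of Kac type.

This determines exactly which quantum groups occur, and so settles the question of [BGMSW] for finite quantum graphs. All compact Lie groups occur, as do the duals of all finitely presented groups and the quantum groups $SU_q(N)$, $O_F^+$ and $U_F^+$. Some compact matrix quantum groups of Kac type do not occur.

For finite quantum groups we obtain regularity and a linear size bound.

**Theorem 2.**

(a) Let $(B,\psi)$ be a tracial finite quantum set and $\mathcal T$ any family of linear maps on $B$, for example a family of edge colours. The quantum group of automorphisms of $(B,\psi)$ commuting with $\mathcal T$ is the quantum automorphism group of one connected regular simple tracial quantum graph on $B\otimes M_9$.

(b) Every finite quantum group $G$ is the quantum automorphism group of such a graph on $C(G)\otimes M_9$.

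The next theorem removes both restrictions in [BH, Theorem B]: there is no quasitriangularity assumption, and all quantum automorphisms are counted. Let $\mathcal E_n$ be the category of finite-dimensional Hilbert $\mathbb C^n$-bimodules.

**Theorem 3.** Let $\mathcal F$ be a unitary multifusion category, for example $\operatorname{Rep}(\mathbb H)$ for an arbitrary finite quantum groupoid $\mathbb H$. For some $n$ there is a simple graph in $\mathcal E_n$ whose category of quantum automorphisms is unitarily monoidally equivalent to $\mathcal F$. If $\mathcal F$ is a fusion category, one can take $n$ to be its rank and the graph to be connected and regular.

The underlying result concerns equivariant graphs in the sense of [BH].

**Theorem 4.** Every finitely generated unitary tensor category is generated by a connected regular simple graph on a Q-system of the form $Z\otimes\bar Z$.

As in [Fr] and [BGMSW], we first encode the symmetry in many operators and then merge them into one graph. Extracting intertwiners by spectral and entrywise functional calculus is a technique of Banica [Ba2]. The main new ingredient is the $9\times9$ construction of Section 4.

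## 2. Graphs in tensor categories

A *unitary tensor category* (UTC) is a rigid C\*-tensor category with simple unit, finite direct sums and subobjects. Its morphism spaces are finite-dimensional. We suppress associators, write $\dagger$ for the adjoint, and put $Y^p=Y^{\otimes p}$.

A *Q-system* $(B,m,\iota)$ is a nonzero associative unital algebra object such that
$$mm^\dagger=1,\qquad m^\dagger m=(m\otimes1)(1\otimes m^\dagger)=(1\otimes m)(m^\dagger\otimes1).$$
Put $d_B=\iota^\dagger\iota$, $J=\iota\iota^\dagger$ and $R=m^\dagger\iota$. Then $R$ is a self-duality of $B$, and
$$m^\dagger=(m\otimes1)(1\otimes R)=(1\otimes m)(R\otimes1).\tag{2.1}$$
For $S,T\in\operatorname{End}(B)$, define the transpose, the conjugate and the Schur product by
$$(T\otimes1)R=(1\otimes T^t)R,\qquad \bar T=(T^\dagger)^t,\qquad S\star T=m(S\otimes T)m^\dagger .$$
The following fact is standard.

**Lemma 2.1.** With product $\star$ and involution $T\mapsto\bar T$, the space $\operatorname{End}(B)$ is a finite-dimensional C\*-algebra with unit $J$. We call it the *Schur algebra*.

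*Proof.* Put $\Theta(T)=(1\otimes m)(1\otimes T\otimes1)(m^\dagger\otimes1)$. Associativity gives $\Theta(S)\Theta(T)=\Theta(S\star T)$. Unitality gives $\Theta(J)=1$ and $T=(\iota^\dagger\otimes1)\Theta(T)(1\otimes\iota)$. By (2.1),
$$\Theta(T)^\dagger=(m\otimes m)\bigl(1\otimes(T^\dagger\otimes1)R\otimes1\bigr)=(m\otimes m)\bigl(1\otimes(1\otimes\bar T)R\otimes1\bigr)=\Theta(\bar T).$$
So $\Theta$ is an injective unital $*$-homomorphism into $\operatorname{End}(B^2)$. ∎

A *graph* is a pair $(B,A)$, where $A$ is a projection in the Schur algebra: $A\star A=A=\bar A$. It is *undirected* if $A=A^\dagger$, and *loopless* if $A\star1_B=0$. An undirected graph is *connected and regular* of degree $d$ if the spectral projection of $A$ at $d$ is $d_B^{-1}J$.

In the category of finite-dimensional Hilbert spaces, a Q-system is a *finite quantum set*. This is a finite-dimensional C\*-algebra with a faithful positive functional $\psi=\iota^\dagger$ such that $mm^\dagger=1$ for the GNS inner product. Here $\bar T(b)=T(b^*)^*$, and graphs are the usual finite quantum graphs [MRV, BCE].

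In that case, "connected and regular" means that $A1=d1$ and that $d$ is a simple eigenvalue; compare [Ma, Theorem 3.7]. It follows that $A$ commutes with left multiplication by no nontrivial projection, which is the definition of connectedness in [CGW].

Call a Q-system *balanced* if $(T^\dagger)^t=(T^t)^\dagger$ for all $T$. Since conjugation is an involution, this is equivalent to $T^{tt}=T$ for all $T$. We always have $(S\star T)^\dagger=S^\dagger\star T^\dagger$, so in a balanced Q-system the adjoint of a Schur projection is a Schur projection. We use two examples.

1. Tracial finite quantum sets are balanced, because $R$ is invariant under the flip.

2. Let $r:\mathbf 1\to\bar X\otimes X$ and $\bar r:\mathbf 1\to X\otimes\bar X$ be a standard solution of the conjugate equations for $X\ne0$. Then $B=X\otimes\bar X$ is a Q-system with
$$m=d(X)^{-1/2}(1\otimes r^\dagger\otimes1),\qquad \iota=d(X)^{1/2}\bar r,\qquad d_B=d(X)^2.$$
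Here $R=(1\otimes r\otimes1)\bar r$ is a tensor product of standard solutions, hence standard. Transposition with respect to a standard solution commutes with adjoints [NT, §2.2]. So $B$ is balanced.

## 3. Finite generation

A *system* on an object $Y$ of a UTC $\mathcal C$ is a family of linear subspaces of the spaces $\mathcal C(Y^p,Y^q)$, $p,q\ge0$, that contains the identities and is closed under composition, tensor products and adjoints. Write $\langle\mathcal S\rangle$ for the smallest system containing a set $\mathcal S$.

We say that $(Y,\mathcal S)$ *generates* $\mathcal C$ if

- every object is a subobject of a finite direct sum of powers of $Y$, and
- $\langle\mathcal S\rangle$ contains every morphism between powers of $Y$.

The category is *finitely generated* if this holds for some $Y$ and some finite $\mathcal S$. A graph $(Q,A)$ *generates* $\mathcal C$ if $(Q,\{m,\iota,A\})$ does. A Q-system $B$ is *full* if $(B,\{m,\iota\}\cup\operatorname{End}(B))$ generates $\mathcal C$.

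**Lemma 3.1.** Suppose that $(Y,\mathcal S)$ generates $\mathcal C$. Let $\mathcal D$ be a system on $Z$, let $v:Y\to Z$ be an isometry, and put $v_p=v^{\otimes p}$. Assume:

(i) $vv^\dagger\in\mathcal D$, and $v_qfv_p^\dagger\in\mathcal D$ for every $f:Y^p\to Y^q$ in $\mathcal S$;

(ii) there are finitely many $s_j:Y^{n_j}\to Z$ with $\sum_js_js_j^\dagger=1$ and $s_jv_{n_j}^\dagger\in\mathcal D$.

Then $(Z,\mathcal D)$ generates $\mathcal C$.

*Proof.* The condition on objects holds because $Y$ is a subobject of $Z$.

The morphisms $f$ with $v_qfv_p^\dagger\in\mathcal D$ form a system on $Y$ containing $\mathcal S$. Hence every morphism between powers of $Y$ has this property.

Tensor products of the $s_j$ give, for each $p$, finitely many $s:Y^{n(s)}\to Z^p$ with $\sum ss^\dagger=1$ and $\tilde s:=sv_{n(s)}^\dagger\in\mathcal D$. Let $s$ and $t$ run through these families for $p$ and $q$. For any $g:Z^p\to Z^q$,
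$$g=\sum_{s,t}\tilde t\,\bigl(v_{n(t)}(t^\dagger gs)v_{n(s)}^\dagger\bigr)\,\tilde s^\dagger\in\mathcal D.\qquad∎$$

**Proposition 3.2.** A finitely generated UTC has objects $X$ of arbitrarily large dimension for which $X\otimes\bar X$ is full.

*Proof.* Let $(Y,\mathcal S)$ generate, with $\mathcal S$ finite. For any $Z$ containing $Y$, there are $s_j:Y^{n_j}\to Z$ with $\sum s_js_j^\dagger=1$. The finitely many morphisms listed in Lemma 3.1 then form a generating set on $Z$. Taking $Z=\mathbf 1\oplus Y\oplus\bar Y$, we may assume that $Y$ is nonzero and self-dual.

Choose any $n\ge1$ such that $p,q\le n$ for every $f:Y^p\to Y^q$ in $\mathcal S$. Put $X=\bigoplus_{a=0}^nY^a$. Use $Y^a$ as its own conjugate, and give $X$ the direct sum of standard solutions, with the identity solution for $a=0$. The summands of $B=X\otimes\bar X$ give isometries $s_{ab}:Y^{a+b}\to B$, $0\le a,b\le n$, with
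$$\sum_{a,b}s_{ab}s_{ab}^\dagger=1,\qquad m(s_{a0}\otimes s_{0b})=d(X)^{-1/2}s_{ab}.\tag{3.1}$$

Let $\mathcal D=\langle m,\iota,\operatorname{End}(B)\rangle$ and $v=s_{10}$. Call $s:Y^c\to B$ *good* if $sv_c^\dagger\in\mathcal D$. There are two rules.

- If $s$ and $s'$ are good, so is $m(s\otimes s')$.
- If one isometry $s:Y^c\to B$ is good, so is every $s':Y^c\to B$. Indeed, $s'=(s's^\dagger)s$ and $s's^\dagger\in\operatorname{End}(B)$.

The isometries $d_B^{-1/2}\iota$ and $v$ are good, so $s_{00}$ and $s_{01}$ are good. If $s_{a0}$ is good and $a<n$, then $s_{a1}$ is good by (3.1), and hence so is $s_{a+1,0}$. Thus all $s_{a0}$ are good. The two rules then show that all $s_{0b}$, and all $s_{ab}$, are good.

Finally, for $f:Y^p\to Y^q$ in $\mathcal S$,
$$v_qfv_p^\dagger=(s_{q0}v_q^\dagger)^\dagger\,(s_{q0}fs_{p0}^\dagger)\,(s_{p0}v_p^\dagger)\in\mathcal D.$$
By Lemma 3.1, $B$ is full. Moreover $d(X)\ge n+1$. ∎

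We also need the following well-known fact; compare [KT].

**Lemma 3.3.** Every unitary fusion category is finitely generated.

*Proof.* Let $Y$ be the direct sum of the simple objects, and let $\mathcal S$ consist of bases of $\mathcal C(Y^p,Y)$ for $p=0,1,2$. For these $p$, semisimplicity gives finitely many $t:Y^p\to Y$ in $\langle\mathcal S\rangle$ with $\sum t^\dagger t=1$. Iterating the case $p=2$ gives such a family for every $p$. Any $f:Y^p\to Y^q$ is then a sum of terms $t'^\dagger(t'ft^\dagger)t$, and $t'ft^\dagger\in\operatorname{End}(Y)\subset\langle\mathcal S\rangle$. ∎

## 4. One regular graph generating all endomorphisms

Let $B$ be a balanced Q-system in a UTC $\mathcal C$. In this section the indices $x,y,z$ range over $\mathbb Z_9$.

Let $Q=M_9(B)$ be the direct sum of 81 copies of $B$, with inclusions $v_{xy}:B\to Q$, and put
$$m_Q=\frac13\sum_{x,y,z}v_{xz}\,m\,(v_{xy}^\dagger\otimes v_{yz}^\dagger),\qquad \iota_Q=3\sum_xv_{xx}\iota .$$
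The Q-system axioms follow directly from those of $B$, and $d_Q=81d_B$. For a finite quantum set $(B,\psi)$, this is $(B\otimes M_9,\psi\otimes9\operatorname{Tr})$. For $B=X\otimes\bar X$, it is $Z\otimes\bar Z$ with $Z=X^{\oplus9}$.

**Theorem 4.1.** There is a connected regular simple graph $A$ on $Q$, of degree $18d_B$, such that $\langle m_Q,\iota_Q,A\rangle$ contains $\operatorname{End}(Q)$. If $B$ is full, then $(Q,A)$ generates $\mathcal C$.

We start from a 9-cycle and rotate each edge slightly towards three parallel chords. The sizes of the rotations distinguish the nine vertices while preserving regularity. Their phases are unitaries of the Schur algebra of $B$, and these encode $\operatorname{End}(B)$.

### 4.1. Matrix calculus

For $\mu=(x,y)$, $\nu=(x',y')$ and $S\in\operatorname{End}(B)$, put
$$[S]_{\mu,\nu}=9\,v_{xx'}Sv_{yy'}^\dagger,\qquad \mu^{\rm op}=(y,x).$$
The formula for $m_Q$ gives
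$$[S]_{\mu,\nu}\star[T]_{\nu',\rho}=\delta_{\nu\nu'}[S\star T]_{\mu,\rho}.\tag{4.1}$$
Since $R_Q=\sum_{x,y}(v_{xy}\otimes v_{yx})R$, we have $(v_{xx'}Sv_{yy'}^\dagger)^t=v_{y'y}S^tv_{x'x}^\dagger$. Hence $Q$ is balanced. We also have
$$\overline{[S]_{\mu,\nu}}=[\bar S]_{\nu,\mu},\qquad [S]_{\mu,\nu}^\dagger=[S^\dagger]_{\mu^{\rm op},\nu^{\rm op}},\qquad 1_Q=\frac19\sum_{x,y}[1_B]_{(x,x),(y,y)}.\tag{4.2}$$

The morphisms $e_{xy}=d_B^{-1/2}v_{xy}\iota:\mathbf 1\to Q$ are isometries with orthogonal ranges. Put $\kappa=(3\sqrt{d_B})^{-1}$. Left and right multiplication by $e_{xy}$ are
$$L_{xy}:=m_Q(e_{xy}\otimes1)=\kappa\sum_zv_{xz}v_{yz}^\dagger,\qquad L'_{xy}:=m_Q(1\otimes e_{xy})=\kappa\sum_zv_{zy}v_{zx}^\dagger .$$
Therefore
$$m_Q(e_{xy}\otimes e_{y'z})=\kappa\,\delta_{yy'}e_{xz},\qquad L_{xx'}L'_{y'y}=\kappa^2\,v_{xy}v_{x'y'}^\dagger.\tag{4.3}$$

### 4.2. The weights

Put $\mu(z,a)=(z+a,z-a)$. Since 2 is invertible modulo 9, every off-diagonal pair equals $\mu(z,a)$ for exactly one $z\in\mathbb Z_9$ and one $a\in\{\pm1,\pm2,\pm3,\pm4\}$. Note that $\mu(z,a)^{\rm op}=\mu(z,-a)$.

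Let $c_a=\cos(2\pi a/9)$ and $h(z)=\cos(2\pi z/9+1)$. The function $h$ is injective on $\mathbb Z_9$, because $\pi$ is irrational. It satisfies $h(x+a)+h(x-a)=2c_ah(x)$. For $\varepsilon>0$, define
$$(t_1,\dots,t_4)=(1-9\varepsilon,\,2\varepsilon,\,3\varepsilon,\,4\varepsilon),\qquad(\beta_1,\dots,\beta_4)=(c_2-c_3,\,c_3-c_1,\,c_1-c_2,\,0),$$
$$w_{z,a}=t_a+\varepsilon^2\beta_ah(z)\qquad(1\le a\le4).$$
Let $W$ be the symmetric $9\times9$ matrix with zero diagonal and $W_{\mu(z,\pm a)}=w_{z,a}$. For all sufficiently small $\varepsilon$, the following hold.

**(W1)** All $w_{z,a}$ are positive, and $\sum_aw_{z,a}=1$ for each $z$. This uses $\sum_a\beta_a=0$.

**(W2)** Every row of $W$ sums to 2. Indeed, $\sum_a\beta_ac_a=0$, so row $x$ sums to
$$\sum_a(w_{x-a,a}+w_{x+a,a})=2+2\varepsilon^2h(x)\sum_a\beta_ac_a=2.$$
By Perron–Frobenius, 2 is a simple eigenvalue of $W$.

**(W3)** The value $w_{z,3}$ occurs in $W$ only at the two positions $\mu(z,\pm3)$. This holds because the $t_a$ are separated by at least $\varepsilon$, $\beta_3\neq0$, and $h$ is injective.

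**(W4)** The eigenvalues of $W$ stay bounded away from zero as $\varepsilon\to0$. Indeed, $W$ tends to the adjacency matrix of the 9-cycle with edges $\{x,x+2\}$, whose eigenvalues $2\cos(2\pi j/9)$ are nonzero.

### 4.3. The graph

A finite-dimensional C\*-algebra is generated as an algebra by two unitaries: take a diagonal unitary with distinct eigenvalues, and the direct sum of the cyclic shifts of the matrix blocks. By Lemma 2.1, we can therefore choose unitaries $u_z$, $z\in\mathbb Z_9$, of the Schur algebra of $B$ that generate it under $\star$. Put
$$u_{z,1}=u_{z,2}=u_{z,3}=J,\qquad u_{z,4}=u_z,$$
where $J$ is the Schur unit of $B$. Define
$$P_z=\sum_{a,b=1}^4\sqrt{w_{z,a}w_{z,b}}\;\bigl[u_{z,a}\star\overline{u_{z,b}}\bigr]_{\mu(z,a),\mu(z,b)},\qquad A=\sum_z\,(P_z+P_z^\dagger).\tag{4.4}$$

### 4.4. Proof of Theorem 4.1

Let $\mathcal D=\langle m_Q,\iota_Q,A\rangle$. This system is closed under Schur products.

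**Step 1: $A$ is a simple graph.** By (4.1), (4.2) and (W1), each $P_z$ is a Schur projection. So is $P_z^\dagger$, because $Q$ is balanced.

The projection $P_z$ involves only the indices $\mu(z,a)$, and $P_z^\dagger$ only the indices $\mu(z,-a)$, with $1\le a\le4$. These 18 index sets are pairwise disjoint and contain no diagonal pair. By (4.1) and (4.2), $A$ is a Schur projection and $A\star1_Q=0$. Clearly $A=A^\dagger$.

**Step 2: $A$ is connected and regular.** Write $A=A_0+A_1$, where $A_0$ collects the terms with $a=b$:
$$A_0=\sum_\mu W_\mu[J]_{\mu,\mu}=9d_B\sum_{x,y}W_{xy}\,e_{xx}e_{yy}^\dagger .$$
Every term of $A_1$ has the form $v_{xx'}Sv_{yy'}^\dagger$ with $x\neq x'$ and $y\neq y'$. Thus $A_0$ and $A_1$ are self-adjoint and $A_0A_1=A_1A_0=0$.

The nonzero eigenvalues of $A_0$ are the eigenvalues of $9d_BW$. On the other hand $\|A_1\|=O(\sqrt\varepsilon)$, because $w_{z,a}w_{z,b}=O(\varepsilon)$ for $a\ne b$. Using (W4), fix $\varepsilon$ so small that every nonzero eigenvalue of $A_0$ has modulus greater than $\|A_1\|$.

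By (W2), the spectral projection of $A$ at $18d_B$ is then
$$\frac19\sum_{x,y}e_{xx}e_{yy}^\dagger=d_Q^{-1}\iota_Q\iota_Q^\dagger .$$
So $A$ is connected and regular of degree $18d_B$.

Choose a polynomial that is the identity on the spectrum of $A_0$ and vanishes at $0$ and on the spectrum of $A_1$. Its value at $A$ is $A_0$. Hence $A_0\in\mathcal D$.

**Step 3: $e_{xx}\in\mathcal D$ for all $x$.** Let $g$ be a polynomial without constant term. Evaluating $g$ at $A_0$ in the Schur algebra gives $\sum_\mu g(W_\mu)[J]_{\mu,\mu}\in\mathcal D$. By (W3) and interpolation,
$$[J]_{\mu(z,3),\mu(z,3)}+[J]_{\mu(z,-3),\mu(z,-3)}\in\mathcal D\qquad\text{for all }z.$$
Composing with $\iota_Q$ gives $e_{z+3,z+3}+e_{z-3,z-3}\in\mathcal D$. For $z=x-3$ and $z=x+3$, these elements are
$$e_{xx}+e_{x+3,x+3}\qquad\text{and}\qquad e_{x+6,x+6}+e_{xx}.$$
By (4.3), their product under $m_Q$ is $\kappa e_{xx}$. So $e_{xx}\in\mathcal D$.

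By (4.3) again, all the projections $v_{xy}v_{xy}^\dagger$ lie in $\mathcal D$. Cutting $A$ on both sides by these projections isolates the individual terms of (4.4). Therefore
$$v_{z+a,z+b}\,(u_{z,a}\star\overline{u_{z,b}})\,v_{z-a,z-b}^\dagger\in\mathcal D\qquad(1\le a,b\le4).\tag{4.5}$$

**Step 4: $e_{xy}\in\mathcal D$ for all $x,y$.** Write $(x,x')\sim(y,y')$ if $e_{xx'}e_{yy'}^\dagger\in\mathcal D$. This relation is symmetric and transitive. By (4.1), it is compatible with concatenation:
$$(x,x')\sim(y,y')\ \text{ and }\ (x',x'')\sim(y',y'')\quad\Longrightarrow\quad(x,x'')\sim(y,y'').\tag{4.6}$$
Apply (4.5) with $(z,a,b)=(x+1,1,2)$ and with $(z,a,b)=(x+2,2,3)$. This gives
$$(x+2,x+3)\sim(x,x-1)\sim(x+4,x+5)\qquad\text{for all }x.$$
Since 2 generates $\mathbb Z_9$, all 18 pairs $(x,x\pm1)$ are related to one another.

As 9 is odd, any $x$ and $y$ are joined by a walk with steps $\pm1$ of positive even length. Compare it, step by step, with the walk $0,1,0,\dots,1,0$ of the same length. By (4.6), $(x,y)\sim(0,0)$. Hence $e_{xy}=(e_{xy}e_{00}^\dagger)e_{00}\in\mathcal D$.

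**Step 5: generation.** By Step 4 and (4.3), all $v_{xy}v_{x'y'}^\dagger$ lie in $\mathcal D$. Put $v=v_{00}$. Taking $(a,b)=(4,1)$ in (4.5) now gives $vu_zv^\dagger\in\mathcal D$ for all $z$.

By (4.1), the set of $T\in\operatorname{End}(B)$ with $vTv^\dagger\in\mathcal D$ is a subalgebra of the Schur algebra. It contains $J$ and all $u_z$, so it is all of $\operatorname{End}(B)$. Consequently every $v_{xy}Tv_{x'y'}^\dagger$ lies in $\mathcal D$, and $\operatorname{End}(Q)\subset\mathcal D$.

The system $\mathcal D$ also contains
$$v\iota=\sqrt{d_B}\,e_{00}\qquad\text{and}\qquad vm(v^\dagger\otimes v^\dagger)=3m_Q(vv^\dagger\otimes vv^\dagger).$$
If $B$ is full, Lemma 3.1 applies with the $v_{xy}$ as the morphisms $s_j$. So $(Q,A)$ generates $\mathcal C$. ∎

**Proof of Theorem 4.** Apply Theorem 4.1 to a full Q-system $X\otimes\bar X$ from Proposition 3.2. ∎

Note that $d_Q=81\,d(X)^2$ can be made arbitrarily large.

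## 5. Compact quantum groups

For a finite quantum graph $(B,\psi,A)$, the algebra $\mathcal O(\operatorname{Qut}(B,\psi,A))$ is the universal unital $*$-algebra generated by the entries of a unitary matrix $U$ on $L^2(B,\psi)$, subject to
$$Um=mU^{\otimes2},\qquad U\iota=\iota,\qquad UA=AU.\tag{5.1}$$
See [BCE] and [BGMSW, §2]. For a family $\mathcal T$ as in Theorem 2, the last relation is imposed for each member of $\mathcal T$.

We use Woronowicz's Tannaka–Krein theorem [Wo] in the following form; see also [Ba1, Theorem 3.1].

> **(TK)** Let $\mathcal S$ be a set of linear maps between tensor powers of a finite-dimensional Hilbert space $Y$. Suppose that $\langle\mathcal S\rangle$ contains a solution of the conjugate equations making $Y$ self-dual. Then the universal unitary matrix $U$ on $Y$ for which all members of $\mathcal S$ are intertwiners defines a compact matrix quantum group. The intertwiners between the tensor powers of $U$ are exactly the elements of $\langle\mathcal S\rangle$.

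Let $u$ be a unitary representation of $G$ on $Y=\mathbb C^N$. Let $x=(x_{ij})$ be a matrix of free noncommuting variables, and let $I_u$ be the kernel of the homomorphism $\mathbb C\langle x_{ij}\rangle\to\mathcal O(G)$ sending $x$ to $u$. We recall the standard description of this kernel.

**Lemma 5.1.** $I_u$ is spanned by the entries of the matrices $Tx^{\otimes p}-x^{\otimes q}T$, where $p,q\ge0$ and $T\in\operatorname{Hom}_G(Y^p,Y^q)$.

*Proof.* These entries lie in $I_u$. Conversely, let $\varphi$ be a linear functional on the polynomials of degree at most $n$ that kills these entries for $p,q\le n$. Then
$$a=\bigoplus_{p\le n}(\mathrm{id}\otimes\varphi)(x^{\otimes p})$$
commutes with $\operatorname{End}_G(\bigoplus_{p\le n}Y^p)$.

The operators $\bigoplus_{p\le n}(\mathrm{id}\otimes\omega)(u^{\otimes p})$, with $\omega$ a linear functional on $\mathcal O(G)$, form a unital $*$-algebra whose commutant is this endomorphism algebra. By the bicommutant theorem, $a$ is one of these operators. So $\varphi$ factors through $\mathcal O(G)$, and it kills all elements of $I_u$ of degree at most $n$. The lemma follows by linear duality. ∎

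**Lemma 5.2.** If $\mathcal O(G)$ is finitely presented, then $\operatorname{Rep}(G)$ is finitely generated.

The conclusion is essentially Banica's notion of finite presentation [Ba1, Definition 3.1].

*Proof.* Choose a self-conjugate unitary representation $u$ on $Y$ whose entries generate $\mathcal O(G)$ as an algebra. Every irreducible representation then occurs in a power of $Y$.

Finite presentability does not depend on the finite generating set, so $I_u$ is a finitely generated ideal. By Lemma 5.1, it is generated by the relations attached to a finite set $\mathcal S$ of intertwiners. Add to $\mathcal S$ a solution of the conjugate equations in $\operatorname{Rep}(G)$ making $Y$ self-dual.

Let $(G',u')$ be the quantum group that (TK) associates with $\mathcal S$. The entries of $u'$ satisfy the relations generating $I_u$. So $u\mapsto u'$ defines an algebra homomorphism $\mathcal O(G)\to\mathcal O(G')$. Every intertwiner between powers of $u$ therefore intertwines the same powers of $u'$, and so lies in $\langle\mathcal S\rangle$. ∎

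**Lemma 5.3.** If a graph $(Q,A)$ generates $\operatorname{Rep}(G)$, then its underlying finite quantum graph has quantum automorphism group $G$.

*Proof.* The representation $u$ of $G$ on $Q$ satisfies (5.1). This gives a Hopf $*$-homomorphism $\pi:\mathcal O(\operatorname{Qut}(Q,A))\to\mathcal O(G)$ sending $U$ to $u$. It is surjective, because every irreducible representation of $G$ occurs in a power of $u$.

By (5.1) and unitarity, every member of $\langle m,\iota,A\rangle$ intertwines powers of $U$. In particular $R$ does. Hence each $U_{ij}^*$ is a linear combination of entries of $U$, and these entries generate $\mathcal O(\operatorname{Qut}(Q,A))$ as an algebra.

By hypothesis, $\langle m,\iota,A\rangle$ contains all intertwiners between powers of $u$. By Lemma 5.1, every polynomial vanishing at $u$ vanishes at $U$. So $\pi$ is injective. ∎

**Proof of Theorem 1.** The implication (c)⇒(a) is trivial.

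For (a)⇒(b), the unitarity relations, the relations (5.1) and their adjoints form a finite presentation on the generators $U_{ij}$ and $U_{ij}^*$.

Assume (b). By Lemma 5.2 and Theorem 4, $\operatorname{Rep}(G)$ is generated by a connected regular simple graph on some $Z\otimes\bar Z$. The multiplication of $Z\otimes\bar Z$ contracts the two middle factors by a nondegenerate pairing. So the underlying algebra is $M_n$, where $n$ is the vector space dimension of $Z$. Lemma 5.3 gives (c).

If $G$ is of Kac type, standard solutions in $\operatorname{Rep}(G)$ are standard for the underlying Hilbert spaces, so $\psi=n\operatorname{Tr}$. Conversely, suppose that $\psi$ is tracial, and choose an orthonormal basis of self-adjoint elements $b_i$. Then $R=\sum b_i\otimes b_i$, so the unitary $U$ has self-adjoint entries. Hence the quantum automorphism group is of Kac type. ∎

**Proof of Theorem 2.** In each case we show that $B$ is a full Q-system in $\operatorname{Rep}(G)$. It is balanced because it is tracial. Theorem 4.1 and Lemma 5.3 then finish the proof.

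(a) Let $G$ be the quantum group in the statement. By (TK), $(B,\{m,\iota\}\cup\mathcal T)$ generates $\operatorname{Rep}(G)$. So $B$ is full.

(b) With its suitably normalized Haar trace, $B=C(G)$ is a finite quantum set [BGMSW, §2]. The coproduct makes it a Q-system in $\operatorname{Rep}(G)$ containing every irreducible representation. Its fullness is a form of the coloured Frucht theorem of [BGMSW], and we give a direct proof.

Let $\epsilon_G$ be the counit. For every representation $V$, the map $f\mapsto\epsilon_Gf$ is a bijection $\operatorname{Hom}_G(V,B)\to V^*$. Let $m^{(p)}:B^p\to B$ be the iterated product. For $T_i\in\operatorname{End}_G(B)$,
$$\epsilon_G\,m^{(p)}(T_1\otimes\dots\otimes T_p)=\epsilon_GT_1\otimes\dots\otimes\epsilon_GT_p .$$
These functionals span $(B^p)^*$. So $\langle m,\iota,\operatorname{End}_G(B)\rangle$ contains $\operatorname{Hom}_G(B^p,B)$ for all $p\geq1$. Composing with $\iota^\dagger$ gives all intertwiners $B^p\to\mathbf 1$. Frobenius reciprocity, implemented by $R$, gives all the others. ∎

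**Corollary 5.4.**

(a) Every compact Lie group is the quantum automorphism group, and hence also the classical automorphism group, of a connected regular simple tracial quantum graph on some $M_n$.

(b) The dual of a discrete group $\Gamma$ is the quantum automorphism group of a finite quantum graph if and only if $\Gamma$ is finitely presented. In particular, the dual of $\mathbb Z_2\wr\mathbb Z$ is a compact matrix quantum group of Kac type that does not occur.

*Proof.* (a) The algebra $\mathcal O(G)$ is commutative and finitely generated. By Hilbert's basis theorem it is finitely presented.

(b) If $\Gamma$ is finitely presented, so is $\mathbb C[\Gamma]$. Conversely, suppose that $\mathbb C[\Gamma]$ is finitely presented. Then $\Gamma$ is finitely generated, say $\Gamma=\mathbb F_k/N$. Write $N$ as an increasing union of normal closures $N_j$ of finite sets.

The kernel of $\mathbb C[\mathbb F_k]\to\mathbb C[\Gamma]$ is a finitely generated ideal. It is the increasing union of the kernels of the maps to $\mathbb C[\mathbb F_k/N_j]$, so it equals one of them. Hence $N=N_j$ for some $j$.

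Finally, the lamplighter group $\mathbb Z_2\wr\mathbb Z$ is finitely generated but not finitely presented. ∎

## 6. Finite quantum groupoids

Let $\mathcal E$ be a C\*-tensor category whose unit need not be simple. Graphs in $\mathcal E$ are defined by the equations of Section 2.

We use the quantum graph isomorphisms of [MRV, §§4–5], with Hilbert spaces replaced by objects of $\mathcal E$ as in [BH, §5]. For a unitary $f:K\otimes Q\to Q\otimes K$, let $f^{(p)}:K\otimes Q^p\to Q^p\otimes K$ be its $p$-fold iterate, with $f^{(0)}=1_K$. Say that $f$ *preserves* $T:Q^p\to Q^q$ if
$$f^{(q)}(1_K\otimes T)=(T\otimes1_K)f^{(p)}.$$
A *quantum automorphism* of $(Q,A)$ is a pair $(K,f)$, with $f$ unitary, such that $f$ preserves $m$, $\iota$ and $A$. A morphism $(K,f)\to(K',f')$ is a morphism $g:K\to K'$ with $f'(g\otimes1)=(1\otimes g)f$. With the product
$$(K,f)\otimes(K',f')=\bigl(K\otimes K',\,(f\otimes1)(1\otimes f')\bigr),$$
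these form a C\*-tensor category $\operatorname{QAut}_{\mathcal E}(Q,A)$.

The choice of ambient category matters. If it could be chosen freely, the one-vertex graph in $\mathcal F$ would realize $\mathcal F$ trivially. In Theorem 3 the ambient category depends only on the integer $n$, so the tensor structure of $\mathcal F$ must be encoded by the graph.

For a unitary tensor functor $F:\mathcal C\to\mathcal E$, let $\mathcal Z(F)$ be its *unitary centralizer*. Its objects are pairs $(K,\sigma)$, where the unitaries $\sigma_V:K\otimes F(V)\to F(V)\otimes K$ are natural in $V$ and satisfy $\sigma_{V\otimes V'}=(1\otimes\sigma_{V'})(\sigma_V\otimes1)$. Morphisms and tensor products are defined as above. We suppress the tensor structure of $F$.

**Proposition 6.1.** If $(Q,A)$ generates the UTC $\mathcal C$, then $(K,\sigma)\mapsto(K,\sigma_Q)$ is a unitary monoidal equivalence
$$\mathcal Z(F)\simeq\operatorname{QAut}_{\mathcal E}(F(Q),F(A)).$$

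*Proof.* The assignment is a faithful unitary tensor functor.

Let $(K,f)$ be a quantum automorphism. The morphisms $T$ between powers of $Q$ for which $f$ preserves $F(T)$ form a system; closure under adjoints uses the unitarity of $f$. This system contains $m$, $\iota$ and $A$, so it contains every morphism between powers of $Q$.

For $V\in\mathcal C$, choose $s_j:Q^{n_j}\to V$ with $\sum s_js_j^\dagger=1$, and set
$$\sigma_V=\sum_j(F(s_j)\otimes1)\,f^{(n_j)}\,(1\otimes F(s_j^\dagger)).\tag{6.1}$$
For any $s:Q^p\to V$, the unitary $f$ preserves each $F(s_j^\dagger s)$. Hence
$$\sigma_V(1\otimes F(s))=(F(s)\otimes1)f^{(p)},\qquad\sigma_V^\dagger(F(s)\otimes1)=(1\otimes F(s))f^{(p)\dagger}.$$
The first identity determines $\sigma_V$. It implies naturality, multiplicativity and $\sigma_Q=f$. The two identities together imply that $\sigma_V$ is unitary. Thus the functor is surjective on objects.

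Any natural multiplicative extension of $f$ is given by (6.1). So a morphism of quantum automorphisms intertwines the extensions, and the functor is full. ∎

**Proof of Theorem 3.** Suppose first that $\mathcal F$ is indecomposable. Choose a simple summand $\mathbf 1_0$ of its unit. Put $\mathcal M=\mathcal F\otimes\mathbf 1_0$, and let $\mathcal C$ be the unitary fusion category $\mathbf 1_0\otimes\mathcal F\otimes\mathbf 1_0$ with the reversed tensor product.

Let $n$ be the number of simple objects of $\mathcal M$. Identify $\mathcal E_n$ with the category of linear $\dagger$-endofunctors of $\mathcal M$. Right multiplication defines a unitary tensor functor $F:\mathcal C\to\mathcal E_n$. By definition, $\mathcal Z(F)$ is the category of unitary $\mathcal C$-module endofunctors of $\mathcal M$.

Left multiplication gives a unitary tensor functor $\mathcal F\to\mathcal Z(F)$. We claim that it is an equivalence. If $\mathcal F$ is a fusion category, then $\mathcal M=\mathcal F$, and the inverse is evaluation at the unit.

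In general we use the double centralizer theorem [EGNO, Theorem 7.12.11]: for a faithful semisimple module category $\mathcal M$ over a multifusion category $\mathcal F$, the canonical functor $\mathcal F\to(\mathcal F^*_{\mathcal M})^*_{\mathcal M}$ is an equivalence. Here $\mathcal F^*_{\mathcal M}$ is the category of module endofunctors.

Our $\mathcal M$ is faithful because $\mathcal F$ is indecomposable, and evaluation at $\mathbf 1_0$ identifies $\mathcal F^*_{\mathcal M}$ with $\mathcal C$. So $\mathcal F\to\mathcal Z(F)$ is fully faithful, and every object of $\mathcal Z(F)$ is isomorphic to one in its image. Polar decomposition in the C\*-category $\mathcal Z(F)$ makes this isomorphism unitary. This proves the claim.

By Lemma 3.3 and Theorem 4, $\mathcal C$ is generated by a connected regular simple graph $(Q,A)$. Its image under $F$ has the same three properties, and Proposition 6.1 gives
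$$\operatorname{QAut}_{\mathcal E_n}(F(Q),F(A))\simeq\mathcal F .$$

Now let $\mathcal F=\bigoplus_j\mathcal F_j$, with each $\mathcal F_j$ indecomposable. Construct graphs $(Q_j,A_j)$ in $\mathcal E_{n_j}$ as above. The scalars $d_{Q_j}$ can be arbitrarily large, so we may choose them pairwise distinct. Let $(Q,A)$ be the direct sum of these graphs in the block-diagonal subcategory $\bigoplus_j\mathcal E_{n_j}\subset\mathcal E_n$, where $n=\sum n_j$.

For a quantum automorphism $(K,f)$, unitarity and the relation $f(1_K\otimes\iota)=\iota\otimes1_K$ give
$$1_K\otimes\iota^\dagger\iota=\iota^\dagger\iota\otimes1_K .$$
On the $(i,j)$ block of $K$, the two sides are the scalars $d_{Q_j}$ and $d_{Q_i}$. So $K$ is block diagonal, and
$$\operatorname{QAut}_{\mathcal E_n}(Q,A)\simeq\bigoplus_j\operatorname{QAut}_{\mathcal E_{n_j}}(Q_j,A_j)\simeq\mathcal F.\qquad∎$$
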